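\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ci}{\mathbb S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\uw}{\underline w}
\newcommand{\ow}{\overline w}
\newcommand{\dist}{\operatorname{dist}}

\title{Critical stability and a Poincar\'e--Bendixson theorem for contact Hamilton--Jacobi equations on the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
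\maketitle

\begin{abstract}
Xu, Yan and Zhao showed that the stability of a stationary solution carrying a periodic characteristic is decided by the sign of an average $\mu$ when $\mu\ne0$, and that $\mu<0$ produces time-periodic solutions. We first give necessary and sufficient conditions for stability that include the case $\mu=0$, with sharp rates. We then drop the periodic characteristic. We characterize the Hamiltonians that have nontrivial time-periodic solutions, and those for which every bounded solution approaches a stationary or time-periodic one. A rest point of the characteristic flow can produce solutions of every period and infinite topological entropy.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{Assumptions and motivation}

Let $\ci=\R/\Z$. We study viscosity solutions of
\begin{equation}\label{HJe}\tag{HJ$_e$}
\partial_tw+H(x,\partial_xw,w)=0,\qquad (x,t)\in\ci\times[0,+\infty),
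\end{equation}
and of the stationary equation
\begin{equation}\label{HJs}\tag{HJ$_s$}
H(x,u'(x),u(x))=0,\qquad x\in\ci .
\end{equation}
The Hamiltonian $H=H(x,p,u)$ is of class $C^\infty$, and the standing hypotheses are:
\begin{itemize}
\item[\bf(H1)] $H_{pp}>0$;
\item[\bf(H2)] $H$ is superlinear in $p$ for each $(x,u)$;
\item[\bf(H3)] $|H_u|\le\kappa$ for some constant $\kappa$.
\end{itemize}
We write $T_t^-\varphi$ for the solution of \eqref{HJe} with initial value $\varphi\in C(\ci,\R)$. The characteristic system is
\begin{equation}\label{char}
\dot x=H_p,\qquad \dot p=-H_x-pH_u,\qquad \dot u=pH_p-H .
\end{equation}

A solution $u$ of \eqref{HJs} is \emph{Lyapunov stable} if $\sup_{t\ge0}\|T_t^-\varphi-u\|_\infty\to0$ as $\|\varphi-u\|_\infty\to0$. It is \emph{asymptotically stable} if, in addition, $T_t^-\varphi\to u$ uniformly for all $\varphi$ near $u$. A time-periodic solution is \emph{nontrivial} if it is not stationary.

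The following condition on a solution $u$ of \eqref{HJs} is used in \cite{WYZ,XYZ}:
\begin{equation}\label{A}\tag{A}
B(x):=H_p(x,u'(x),u(x))\ne0\quad\text{wherever $u$ is differentiable.}
\end{equation}
Under \eqref{A}, $u$ is smooth and its $1$-jet is a periodic orbit of \eqref{char}, of period $\cT=|\int_0^1B^{-1}dx|$. With $H_u$ evaluated on this orbit, put
\begin{equation}\label{murho}
\mu=\mu(u):=\frac{\int_0^1H_uB^{-1}\,dx}{\int_0^1B^{-1}\,dx},\qquad
\rho(x):=\exp\int_0^x\frac{\mu-H_u}{B}\,dy .
\end{equation}
The function $\rho$, introduced in \cite{XYZ}, is positive and $1$-periodic, and $B\rho'+H_u\rho=\mu\rho$.

Earlier work can be grouped by the sign of $H_u$.
\begin{itemize}
\item Case $H_u\ge0$. Bounded solutions converge to stationary ones; see Fathi \cite{F} for $H_u=0$, and \cite{SWY}.
\item Case $H_u\le-\delta<0$. Under \eqref{A}, Wang, Yan and Zhao \cite{WYZ} constructed nontrivial periodic solutions and proved that bounded solutions approach periodic ones. See \cite{WYZ2} for results on tori.
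\item No sign condition. Under \eqref{A}, Xu, Yan and Zhao \cite{XYZ} proved asymptotic stability with exponent $\mu$ for $\mu>0$. For $\mu<0$ they proved instability and found infinitely many periodic solutions. They left open whether periodic solutions exist near $u$ when $\mu=0$.

Ruan, Wang and Yan \cite{RWY} extended the stability criteria to closed manifolds, using the averages of $H_u$ over Mather measures. Ni and Yan \cite{NY} treated nonsmooth Hamiltonians, and Jin, Yan and Zhao \cite{JYZ} identified the sharp exponent. These criteria require a strict sign, and the case $\mu=0$ is listed as critical in \cite[Table 1]{RWY}. (A sequel to \cite{RWY} is cited in \cite{JYZ}; we have not seen it.)
\end{itemize}
\begin{center}
\emph{What happens when $\mu=0$, and what replaces the condition $\mu<0$ when \eqref{A} fails?}
\end{center}

\subsection{Main results}

Let $u_0$ satisfy \eqref{A}. By Lemma \ref{family}, for small $\theta$ there is a unique pair $(U(\cdot,\theta),c(\theta))$ near $(u_0,0)$ in $C^1(\ci)\times\R$ such that
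\begin{equation}\label{cell}
H(x,\partial_xU,U)=c(\theta)\rho(x),\qquad U(0,\theta)=u_0(0)+\theta .
\end{equation}
The function $c$ is smooth, $c(0)=0$ and $c'(0)=\mu$. It decides stability in every case.

\begin{theorem}\label{thm1}
Let $u_0$ satisfy \eqref{A}.
\begin{itemize}
\item[(1)] $u_0$ is Lyapunov stable if and only if there are sequences $\theta_n^-\uparrow0$ and $\theta_n^+\downarrow0$ of nonzero numbers with $c(\theta_n^-)\le0\le c(\theta_n^+)$. It is asymptotically stable if and only if $\theta c(\theta)>0$ for all small $\theta\ne0$.
\item[(2)] If $\mu>0$, there is $C>0$ such that, for all $\varphi$ near $u_0$ and $t\ge0$,
\[
C^{-1}e^{-\mu t}\min_{\ci}|\varphi-u_0|\le\|T_t^-\varphi-u_0\|_\infty\le Ce^{-\mu t}\|\varphi-u_0\|_\infty .
\]
\item[(3)] Suppose $c(\theta)=c_k\theta^k+O(\theta^{k+1})$ with $k\ge2$ and $c_k\ne0$. Then $u_0$ is asymptotically stable if $k$ is odd and $c_k>0$, and unstable otherwise. If $c_k>0$ and $\varphi>u_0$ is near $u_0$, then
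\[
\big((k-1)c_kt\big)^{1/(k-1)}\,(T_t^-\varphi-u_0)\longrightarrow\rho\quad\text{uniformly.}
\]
When $\mu=0$, the coefficient of $\theta^2$ is
\begin{equation}\label{c2}
c_2=\frac{1}{2\int_0^1B^{-1}dx}\int_0^1\frac{H_{pp}\rho'^2+2H_{pu}\rho\rho'+H_{uu}\rho^2}{\rho B}\,dx .
\end{equation}
\end{itemize}
\end{theorem}

The next two theorems do not assume \eqref{A}. Every solution $u$ of \eqref{HJs} has backward calibrated curves $\gamma:(-\infty,0]\to\ci$, which are projections of orbits of \eqref{char} (see the Appendix). If $\gamma$ is not constant, then $\dot\gamma$ never vanishes. With $H_u$ evaluated along the orbit, we set
\begin{equation}\label{J}
m(s):=\exp\int_s^0H_u\,dr,\qquad f(s):=\frac{m(s)}{\dot\gamma(s)^2},\qquad J(\gamma):=\int_{-\infty}^0f(s)\,ds .
\end{equation}
Under \eqref{A} we extend $\gamma$ periodically to $\R$. Then $m(s-\cT)=e^{\mu\cT}m(s)$, so $J(\gamma)<\infty$ exactly when $\mu<0$.

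\begin{theorem}\label{thm2}
\begin{itemize}
\item[(1)] Equation \eqref{HJe} has a nontrivial time-periodic solution if and only if some solution of \eqref{HJs} has a nonconstant calibrated curve $\gamma$ with $J(\gamma)<\infty$. If $W$ is a nontrivial periodic solution, then $\min_tW(\cdot,t)$ has such a curve.
\item[(2)] Let $u$ satisfy \eqref{A} with $\mu<0$. The periodic solutions $W$ with $\min_tW=u$ are in bijection with the nonempty closed sets $K=K+\cT\subset\R$. The solution $W_K$ attached to $K$ is the one for which
\[
W_K(\gamma(s),t)=u(\gamma(s))\iff t-s\in K .
\]
If $\min_{\ci}(\varphi-u)=0$, then $\|T_t^-\varphi-W_K(\cdot,t)\|_\infty\to0$, where $K=\{\tau:(\varphi-u)(\gamma(-\tau))=0\}$.
\item[(3)] Suppose that $u$ does not satisfy \eqref{A} and has a nonconstant calibrated curve with $J(\gamma)<\infty$. Then every $\tau>0$ is the minimal period of a solution of \eqref{HJe}. Moreover, $T_1^-$ has infinite topological entropy on a compact invariant subset of $C(\ci,\R)$.
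\end{itemize}
\end{theorem}

This answers the question left open in \cite{XYZ}.

\begin{corollary}\label{cor}
Let $u_0$ satisfy \eqref{A} with $\mu=0$. There are nontrivial periodic solutions arbitrarily close to $u_0$ in the uniform norm if and only if there are $\theta_n\to0$ with $c(\theta_n)=0$ and $c'(\theta_n)<0$. This never happens if $c$ vanishes to finite order at $0$, or if $H$ is real analytic.
\end{corollary}

To describe all bounded solutions, put
\[
\ell(x,a):=-\min_pH(x,p,a),\qquad \cR(v):=\{x:\ell(x,v(x))=0\}.
\]
Where $\ell\ge0$, let $p^-(x,a)\le p^+(x,a)$ be the roots of $H(x,\cdot,a)=0$. They are continuous, and smooth where $\ell>0$. For a solution $v$ of \eqref{HJs}, the set $\cR(v)$ is the projection of the rest points of \eqref{char} on its $1$-jet. It is empty exactly when \eqref{A} holds (Lemma \ref{rest}).

\begin{definition}\label{fan}
A solution $v$ of \eqref{HJs} \emph{has a fan} if there are $y\in\cR(v)$, an interval $I=(y,x_1]$ and a function $G>v$ on $I$ such that:
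\begin{itemize}
\item[-] $G(x)\to v(y)$ as $x\to y$;
\item[-] $\ell>0$ on $\{(x,a):x\in I,\ v(x)\le a\le G(x)\}$;
\item[-] both $v$ and $G$ solve $a'=p^+(x,a)$ on $I$.
\end{itemize}
We also say that $v$ has a fan if the same holds with $I=[x_1,y)$ and $p^-$.
\end{definition}

Thus a fan is a one-parameter family of zero-energy characteristics issuing from one rest point, the lowest of which lies on $v$. For a bounded solution $w$ of \eqref{HJe}, write $\uw=\liminf_{t\to\infty}w(\cdot,t)$ and $\ow=\limsup_{t\to\infty}w(\cdot,t)$. The function $\uw$ solves \eqref{HJs}.

\begin{theorem}\label{thm3}
Every bounded solution of \eqref{HJe} is uniformly asymptotic to a stationary or time-periodic solution if and only if no solution of \eqref{HJs} has a fan. More precisely, let $w$ be a bounded solution and $u=\uw$.
\begin{itemize}
\item[(1)] Suppose that $u$ satisfies \eqref{A}. If $\mu(u)\ge0$, then $w(\cdot,t)\to u$. If $\mu(u)<0$, then $w(\cdot,t)-W_K(\cdot,t)\to0$ for some $K$.
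\item[(2)] If $u$ does not satisfy \eqref{A} and no solution of \eqref{HJs} has a fan, then $w(\cdot,t)\to u$.
\end{itemize}
\end{theorem}

\begin{remark}
There are no fans if \eqref{char} has no rest point. There are none if $H_u\ge0$ either, since $p^+$ is then nonincreasing and $p^-$ nondecreasing in $a$. So on the circle Theorem \ref{thm3} contains the convergence theorem for $H_u\ge0$.

Theorems of Poincar\'e--Bendixson type on the circle are known for parabolic equations \cite{FM} and for balance laws \cite{FH}; see also \cite{BR} for time-periodic Hamiltonians. The mechanism behind Theorem \ref{thm2}(3) is the one found by Lasota \cite{La} for semilinear first-order equations. Entropy estimates for the contact semigroup are studied in \cite{CHZ}.

All our results are one-dimensional, and Theorem \ref{thm1} retains \eqref{A}. We do not settle the critical case of stability for solutions that carry rest points.
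\end{remark}

Section 2 builds the barriers. Sections 3, 4 and 5 prove the three theorems, and Section 6 contains examples. The Appendix fixes the variational terminology and is best read first. The letter $C$ denotes positive constants that may change from line to line.

\section{Construction of subsolutions and supersolutions}

\begin{lemma}\label{family}
Let $u_0$ satisfy \eqref{A}. For small $\theta$, problem \eqref{cell} has a unique solution near $(u_0,0)$, and it is smooth in $(x,\theta)$. Moreover:
\begin{itemize}
\item[(1)] $\partial_\theta U(\cdot,0)=\rho$ and $c'(0)=\mu$. If $\mu=0$, then $c''(0)/2$ is given by \eqref{c2}.
\item[(2)] If $c(\theta)=0$, then $\mu(U(\cdot,\theta))$ has the sign of $c'(\theta)$.
\item[(3)] There are $\theta_0,C_1>0$ with $C_1\theta_0\le\frac12$ such that $U(x,\theta^+(t))$ is a supersolution and $U(x,\theta^-(t))$ a subsolution of \eqref{HJe} whenever $|\theta^\pm|\le\theta_0$ and
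\begin{equation}\label{ode}
\dot\theta^\pm=-c(\theta^\pm)\pm C_1|\theta^\pm c(\theta^\pm)| .
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Since $B\ne0$, near the $1$-jet of $u_0$ the equation $H(x,U',U)=c\rho$ is a smooth scalar differential equation for $U$, with parameter $c$. Solve it with $U(0)=u_0(0)+\theta$. At $(\theta,c)=(0,0)$ write $\partial_cU=\rho Y$. Then $BY'+\mu Y=1$ and $Y(0)=0$. So $Y$ is strictly monotone and $Y(1)\ne0$. The implicit function theorem now solves $U(1)=U(0)$ for $c=c(\theta)$.

Differentiating \eqref{cell} in $\theta$ gives
\begin{equation}\label{lin}
H_p\,\partial_x\partial_\theta U+H_u\,\partial_\theta U=c'(\theta)\rho .
\end{equation}
At $\theta=0$, the periodic function $Y=\partial_\theta U/\rho$ satisfies $BY'+\mu Y=c'(0)$ and $Y(0)=1$. Solutions of this equation are monotone, so $Y\equiv1$ and $c'(0)=\mu$. If $\mu=0$, a second differentiation gives
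\[
B\rho\,(\partial_\theta^2U/\rho)'+H_{pp}\rho'^2+2H_{pu}\rho\rho'+H_{uu}\rho^2=c''(0)\rho .
\]
Dividing by $B\rho$ and integrating proves (1). For (2), divide \eqref{lin} by $\partial_\theta U>0$ and average in time over the periodic orbit of $U(\cdot,\theta)$.

Finally, for $w=U(x,\theta(t))$ we have
\[
\partial_tw+H(x,\partial_xw,w)=\rho\,\big[(1+O(\theta))\dot\theta+c(\theta)\big].
\]
This gives (3) with $C_1$ large and $\theta_0$ small.
\end{proof}

\begin{lemma}\label{growth}
For a nonconstant calibrated curve, $f(s)\le C\int_s^{s+1}f\,dr$ for all $s\le-1$.
\end{lemma}

\begin{proof}
The solution $u$ is smooth along $\gamma((-\infty,0))$, and $u''\le C$ there by semiconcavity. Hence
\[
\frac{d}{ds}\log|\dot\gamma|=H_{px}+H_{pp}u''+H_{pu}u'\le C .
\]
Since $\dot m=-H_um$, we get $\dot f\ge-Cf$, and the claim follows.
\end{proof}

Now let $\gamma$ be a nonconstant calibrated curve of $u$ with $J(\gamma)<\infty$, and let $K\subset\R$ be closed. We distinguish two cases.
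\begin{itemize}
\item[(i)] If \eqref{A} holds, we require $K+\cT=K$ and put $I=\R$, $\sigma(s)=\rho(\gamma(s))$.
\item[(ii)] If \eqref{A} fails, then $\gamma$ is injective, and we put $I=(-\infty,0)$, $\sigma(s)=m(s)\int_s^0f\,dr$.
\end{itemize}
Let $g=\min\{\dist(\cdot,K)^2,1\}$, with $g\equiv1$ if $K=\emptyset$. Define
\begin{equation}\label{VK}
V_K(\gamma(s),t):=u(\gamma(s))+\eps\,\sigma(s)g(t-s)\quad(s\in I),\qquad V_K:=u\ \text{ off }\gamma(I).
\end{equation}
Case (i) is a variant of the barrier in \cite[Lemma 4.1]{XYZ}.

\begin{lemma}\label{sub}
For all small $\eps>0$, independently of $K$, the function $V_K$ is a Lipschitz subsolution of \eqref{HJe} on $\ci\times\R$.
\end{lemma}

\begin{proof}
We claim that $\sigma/\dot\gamma$ and $\dot\sigma/\dot\gamma$ are bounded and that, for some $\delta_0>0$,
\begin{equation}\label{sig}
\dot\sigma+H_u\sigma\le-\delta_0\,(\dot\sigma^2+\sigma^2)/\dot\gamma^2 .
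\end{equation}
In case (i) this is clear, because the left side is $\mu\sigma$ and $\mu<0$. In case (ii) the left side is $-m^2/\dot\gamma^2$. The function $f$ is bounded by Lemma \ref{growth}, so $|\dot\sigma|+\sigma\le Cm$ and $m/|\dot\gamma|=f|\dot\gamma|\le C$. This proves the claim. In case (ii), $\sigma$ also tends to $0$ at both ends of $I$, since $m=f\dot\gamma^2$ and $\dot\gamma\to0$ at $-\infty$. So $V_K$ is Lipschitz in both cases.

Put $\psi(s,t)=\eps\sigma(s)g(t-s)$. Then $\partial_xV_K=u'+\psi_s/\dot\gamma$ and $\psi_t+\psi_s=\eps\dot\sigma g$. We have $0\le g\le1$ and $g'^2\le4g$ almost everywhere. By Taylor's formula, almost everywhere over $\gamma(I)$,
\begin{align*}
\partial_tV_K+H(x,\partial_xV_K,V_K)
&\le\psi_t+\psi_s+H_u\psi+C\big(\psi_s^2/\dot\gamma^2+\psi^2\big)\\
&\le\eps g\Big(\dot\sigma+H_u\sigma+C\eps\,\frac{\dot\sigma^2+\sigma^2}{\dot\gamma^2}\Big).
\end{align*}
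By \eqref{sig} this is nonpositive for small $\eps$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

Take $\theta_0$ so small that $\partial_\theta U>0$ for $|\theta|\le\theta_0$. If $U(\cdot,\theta^-(0))\le\varphi\le U(\cdot,\theta^+(0))$, then Lemma \ref{family}(3) and the comparison principle give
\begin{equation}\label{sandwich}
U(\cdot,\theta^-(t))\le T_t^-\varphi\le U(\cdot,\theta^+(t))
\end{equation}
as long as $|\theta^\pm|\le\theta_0$. The right side of \eqref{ode} has the sign of $-c$.

\subsection{Proof of Theorem \ref{thm1} (1)}

If the sequences exist, then $U(\cdot,\theta_n^-)$ is a subsolution and $U(\cdot,\theta_n^+)$ a supersolution of \eqref{HJs}. The sets of functions between them are forward invariant and form a basis of neighbourhoods of $u_0$. So $u_0$ is stable.

Otherwise $c<0$ on some interval $(0,\theta_1]$, or $c>0$ on some interval $[-\theta_1,0)$. In the first case $\theta^-$ reaches $\theta_1$ from every initial value $\theta\in(0,\theta_1)$. Thus $T_t^-U(\cdot,\theta)\ge U(\cdot,\theta_1)$ at some time, and $u_0$ is unstable. The second case is symmetric.

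If $\theta c(\theta)>0$ for small $\theta\ne0$, then $\theta^\pm(t)\to0$, and \eqref{sandwich} gives asymptotic stability. Conversely, let $u_0$ be asymptotically stable. Zeros of $c$ give stationary solutions, so $0$ is an isolated zero of $c$. The criterion for stability then fixes the sign of $c$ on each side.

\subsection{Proof of Theorem \ref{thm1} (2) and (3)}

We have $U(\cdot,\theta)-u_0=\theta\rho+O(\theta^2)$. If $\mu>0$, then \eqref{ode} reads $\dot\theta=-\mu\theta+O(\theta^2)$. So $|\theta(t)|$ lies between two constant multiples of $|\theta(0)|e^{-\mu t}$. Taking $\theta^\pm(0)=\pm C\|\varphi-u_0\|_\infty$ in \eqref{sandwich} gives the upper bound in (2). The lower bound is trivial unless $\varphi-u_0$ has a strict sign. If $\varphi>u_0$, take $\theta^-(0)=C^{-1}\min(\varphi-u_0)$; the case $\varphi<u_0$ is symmetric.

The first assertion of (3) follows from (1), and \eqref{c2} is in Lemma \ref{family}. If $c_k>0$ and $\varphi>u_0$, we can take both $\theta^\pm(0)$ positive. Then $\theta^\pm\to0$ and $\dot\theta^\pm=-c_k(\theta^\pm)^k(1+O(\theta^\pm))$. Hence $(\theta^\pm)^{1-k}/t\to(k-1)c_k$, and \eqref{sandwich} gives the limit. \qed

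\section{Proof of Theorem \ref{thm2}}

\subsection{Two lemmas}

When $J(\gamma)=\infty$, the arrival time along $\gamma$ can be changed at no cost. Reparametrizing long calibrated curves is a classical device for $H_u=0$; see \cite{F,DS}. Here the change of speed has to be weighted by $f$.

\begin{lemma}\label{shift}
Let $\gamma$ be a nonconstant calibrated curve of $u$ with $J(\gamma)=\infty$. There is $\tau_0>0$ such that
\[
\limsup_{S\to\infty}h_{\gamma(-S),u(\gamma(-S))}(\gamma(0),S+\tau)\le u(\gamma(0))\qquad\text{for }|\tau|\le\tau_0 .
\]
\end{lemma}

\begin{proof}
Write $z=u\circ\gamma$. Along the orbit, $\dot z=L$, $\dot\gamma L_{\dot x}-L=H=0$ and $L_u=-H_u$. So there is $C_2$ such that, for $|\eta|\le\frac12$ and $0\le\delta\le1$,
\begin{equation}\label{taylor}
(1+\eta)L\Big(\gamma,\frac{\dot\gamma}{1+\eta},z+\delta\Big)\le\dot z-H_u\delta+C_2\big(\eta^2\dot\gamma^2+|\eta|\delta+\delta^2\big).
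\end{equation}
Let $J_S=\int_{-S}^0f$, with $S$ so large that $J_S\ge1$. By Lemma \ref{growth}, $f\le CJ_S$ on $[-S,0]$. Also $m=f\dot\gamma^2\le Cf$. On $[-S,0]$ put
\[
\eta=\frac{\tau f}{J_S},\qquad k(s)=\frac{2C_2\tau^2}{J_S^2}\int_{-S}^sf\,dr\le\frac{2C_2\tau^2}{J_S},\qquad\delta=mk .
\]
Then $|\eta|\le C|\tau|$ and $0\le\delta\le C\tau^2$, and
\[
\eta^2\dot\gamma^2+|\eta|\delta+\delta^2\le\frac{\tau^2mf}{J_S^2}\,(1+C|\tau|+C\tau^2).
\]
All constants are independent of $S$. For small $|\tau|$, the right side of \eqref{taylor} is therefore at most $\dot z-H_u\delta+m\dot k=\dot z+\dot\delta$.

So $(\gamma,z+\delta)$, run with the new time $dt=(1+\eta)\,ds$, is an admissible path. Its duration is $S+\tau$, and it starts at level $z(-S)$. It ends at level at most $z(0)+2C_2\tau^2/J_S$, and $J_S\to\infty$.
\end{proof}

For a bounded solution $w$, let
\[
D:=\{(x,a):\uw(x)<a<\ow(x)\}.
\]
By equicontinuity, $w$ converges uniformly if and only if $D=\emptyset$.

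\begin{lemma}\label{hold}
Let $w$ be a bounded solution.
\begin{itemize}
\item[(1)] If $\ell(y,a)\le0$ and $w(y,t_0)\le a$, then $w(y,t)\le a$ for all $t\ge t_0$. The same holds with strict inequalities for $w$. In particular, $\ell>0$ on $D$.
\item[(2)] No admissible path goes from a point $(x,a)\in D$ to a point $(x,a')$ with $a'<a$.
\item[(3)] Let $v$ be a solution of \eqref{HJs} satisfying \eqref{A}. Then $\ow\le v$ in each of the following cases:
\begin{itemize}
\item[(a)] $\mu(v)\ge0$ and $w(x_0,t_0)\le v(x_0)$ for some $(x_0,t_0)$;
\item[(b)] $\uw(x_0)<v(x_0)$ for some $x_0$.
\end{itemize}
\end{itemize}
\end{lemma}

\begin{proof}
(1) The path that stays at $y$, with level solving $\dot z=\ell(y,z)$, is admissible. Its level stays at most $a$, and stays below $a$ if it starts below $a$.

(2) Otherwise $h_{x,a}(x,t)<a$ for all $t$ in some open interval. Finite sums of elements of this interval cover a half-line. Since $w(x,t_0)<a$ for some $t_0$, we get $w(x,t)<a$ for all large $t$. This contradicts $a<\ow(x)$.

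(3) Let $\gamma$ be the periodic calibrated curve of $v$ with $\gamma(0)=x_0$.

In case (a), $w(\gamma(s),s+t_0)\le v(\gamma(s))$ for $s\ge0$. Let $W$ be a locally uniform limit of $w(\cdot,\cdot+t_n)$ with $t_n\to\infty$, and set
\[
Z=\{\tau:\ W(\gamma(s),s+\tau)\le v(\gamma(s))\text{ for all }s\in\R\}.
\]
This set is closed. It contains the limit points of $t_0-t_n$ modulo $\cT$, so it is nonempty. Let $\tau\in Z$ and $|\tau'|\le\tau_0$. Since $J(\gamma)=\infty$, Lemma \ref{shift} gives $W(\gamma(s),s+\tau+\tau')\le v(\gamma(s))$ for $s\in\cT\Z$. The inequality propagates forward along $\gamma$, so $\tau+\tau'\in Z$. Thus $Z=\R$ and $W\le v$. As $W$ was arbitrary, $\ow\le v$.

In case (b) we may assume $\mu(v)<0$, by (a). The time-$\cT$ map of $\dot z=L(\gamma,\dot\gamma,z)$ fixes $v(x_0)$, with derivative $e^{-\mu\cT}>1$. It therefore lowers every level slightly below $v(x_0)$. By (2), $\ow(x_0)\le v(x_0)$. Since $\ow$ is a subsolution, Lemma \ref{barrier} carries this inequality along $\gamma$ to all of $\ci$.
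\end{proof}

\subsection{Proof of Theorem \ref{thm2} (1) and (3)}

\noindent{\bf Step 1: necessity.} Let $W$ be a nontrivial periodic solution and $u=\min_tW$. The set of $x$ for which $W(x,\cdot)$ is not constant is open and nonempty. Choose $x$ in it at which $u$ is differentiable, and let $\gamma$ be the unique calibrated curve ending at $x$.

The set $Z=\{t:W(x,t)=u(x)\}$ is closed, nonempty and different from $\R$. Let $t\in Z$. A minimizer for $W$ ending at $(x,t)$, prolonged to all earlier times, has level $W\ge u$ and ends at level $u(x)$. By Lemma \ref{barrier} its level equals $u$ throughout, so it is a time translate of $\gamma$. Hence
\[
W(\gamma(s),t+s)=u(\gamma(s))\qquad(s\le0).
\]
In particular $\gamma$ is not constant, since otherwise $W(x,\cdot)$ would be. If $J(\gamma)=\infty$, Lemma \ref{shift} gives $[t-\tau_0,t+\tau_0]\subset Z$. Then $Z$ is open, which is impossible. So $J(\gamma)<\infty$.

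\medskip\noindent{\bf Step 2: construction.} Let $J(\gamma)<\infty$. Let $K$ be as in Lemma \ref{sub} and unbounded above. For $s\in I$ and $t>s$ put
\[
\beta_s(x,t):=h_{\gamma(s),u(\gamma(s))}(x,t-s).
\]
A path can be prolonged backward along $\gamma$, so $\beta_s$ decreases as $s$ decreases. Also $\beta_s\ge u$. Define
\[
\beta:=\lim_{s\to-\infty}\beta_s,\qquad W_K(x,t):=\inf_{\tau\in K}\beta(x,t-\tau).
\]
Under \eqref{A}, the function $\beta$ and finite minima of its translates appear in \cite{WYZ}.

As an infimum of solutions bounded below by $u$, $W_K$ solves \eqref{HJe} for all $t\in\R$. Choosing $\tau\ge t$ and $s=t-\tau-1$ shows that
\[
u\le W_K\le C_0:=\max_{x,y}h_{y,u(y)}(x,1).
\]
The paths that define $W_K$ start at $\gamma(s)$ at a time $s+\tau$ with $\tau\in K$, and there $V_K=u$. Lemmas \ref{sub} and \ref{barrier} give the inequality below, and following $\gamma$ gives the equality:
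\begin{equation}\label{contact}
W_K\ge V_K,\qquad W_K(\gamma(s),t)=u(\gamma(s))\ \text{ if }t-s\in K .
\end{equation}
Thus, for $s\in I$, we have $W_K(\gamma(s),t)=u(\gamma(s))$ if and only if $t-s\in K$.

If \eqref{A} holds, $K=\cT\Z$ gives a nontrivial periodic solution. If \eqref{A} fails, $K=\tau\Z$ gives a solution of minimal period $\tau$, for any $\tau>0$. This proves (1) and the first part of (3).

\medskip\noindent{\bf Step 3: entropy.} Suppose that \eqref{A} fails. Let $X$ be the set of time slices of solutions $W$ on $\ci\times\R$ with $u\le W\le C_0$. These solutions are equi-Lipschitz, so $X$ is compact and invariant.

Fix $n,N\in\mathbb N$. For $E\subset\{\frac1n,\frac2n,\dots,N\}$ put $K=E\cup[N+1,\infty)$ and $\varphi_E=W_K(\cdot,-1)\in X$. If $\tau\in E\setminus E'$, then \eqref{contact} at $s=-1$ gives
\[
(T_\tau^-\varphi_{E'}-T_\tau^-\varphi_E)(\gamma(-1))\ge\eps\sigma(-1)n^{-2}.
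\]
At the integer time $\lfloor\tau\rfloor\le N$ the two orbits are therefore at distance at least $e^{-\kappa}\eps\sigma(-1)n^{-2}$, a number independent of $N$. We have $2^{nN}$ orbits separated in this way. So the entropy of $T_1^-$ on $X$ is at least $n\log2$, for every $n$. \qed

\subsection{Proof of Theorem \ref{thm2} (2)}

Here $\beta$ and $W_K$ are $\cT$-periodic in $t$, and $\min_tW_K=u$. Since $\beta_{s-\cT}(x,t-\cT)=\beta_s(x,t)$, Dini's theorem gives
\begin{equation}\label{dini}
\|\beta_s(\cdot,t)-\beta(\cdot,t)\|_\infty\to0\quad\text{as }t-s\to\infty .
\end{equation}

\noindent{\bf Step 1: every solution $v>u$ of \eqref{HJs} satisfies $v\ge M:=\max_tW_K$.} If $v$ satisfies \eqref{A}, this is Lemma \ref{hold}(3b) for $w=W_K$. Otherwise, suppose $v(x)<M(x)$. The function $M$ is a subsolution, so $v<M$ along a calibrated curve of $v$ ending at $x$. This curve tends backward to some $y\in\cR(v)$, and thus $v(y)\le M(y)$. But $W_K(y,t_0)=u(y)<v(y)$ for some $t_0$. Lemma \ref{hold}(1) and periodicity give $M(y)<v(y)$, a contradiction.

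\medskip\noindent{\bf Step 2: convergence.} We localize near the contact set as in \cite{WYZ}; Step 1 replaces the monotonicity used there. Let $\min(\varphi-u)=0$ and let $K$ be as in the theorem. For $\tau\in K\cap[0,\cT]$ we have $T_t^-\varphi\le\beta_{-\tau}(\cdot,t-\tau)$. By \eqref{dini}, $T_t^-\varphi\le W_K(\cdot,t)+o(1)$.

For the lower bound, fix $\eta>0$ and write $y=\gamma(-\tau)$. If $\dist(\tau,K)\le\eta$, then
\[
h_{y,\varphi(y)}(\cdot,t)\ge\beta(\cdot,t-\tau)\ge W_K(\cdot,t)-C\eta .
\]
At all other points $y$ we have $\varphi\ge u+\eps\rho$, for some small $\eps>0$. Hence
\[
T_t^-\varphi\ge\min\{W_K(\cdot,t)-C\eta,\ T_t^-(u+\eps\rho)\}.
\]
By Lemma \ref{sub} with empty $K$, $u+\eps\rho$ is a subsolution, so $T_t^-(u+\eps\rho)$ is nondecreasing in $t$. If its minimum tends to $+\infty$, it eventually exceeds $M$. If its minimum stays bounded, then it is bounded by Proposition \ref{known}(1). It then converges uniformly to a solution $v>u$, and $v\ge M$ by Step 1. In both cases $T_t^-\varphi\ge W_K(\cdot,t)-C\eta-o(1)$. Now let $\eta\to0$.

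\medskip\noindent{\bf Step 3: if $w$ is bounded and $\uw=u$, then $\varphi=w(\cdot,0)$ satisfies $\min(\varphi-u)=0$.} If $\varphi>u$, then $w\ge u+\eps\rho$ for some $\eps>0$, which is impossible. Suppose that $\varphi(x_0)<u(x_0)$, and shift $\gamma$ so that $\gamma(0)=x_0$. Solve $\dot z=L(\gamma,\dot\gamma,z)$ with $z(0)=\varphi(x_0)$. Then $w(\gamma(t),t)\le z(t)<u(\gamma(t))$, so $z(t)-u(\gamma(t))\to0$. This is impossible, because $u(x_0)$ is a repelling fixed point of the time-$\cT$ map.

\medskip
By Steps 2 and 3, a periodic solution $W$ with $\min_tW=u$ satisfies $W-W_K\to0$ for some $K$. The difference of two periodic functions is almost periodic, so $W=W_K$. By \eqref{contact}, $W_K$ determines $K$. \qed

\subsection{Proof of Corollary \ref{cor}}

Let $W_n\to u_0$ be nontrivial periodic solutions, and put $v_n=\min_tW_n$. The $v_n$ are uniformly semiconcave and converge to the smooth function $u_0$. So $v_n'\to u_0'$ uniformly on the points of differentiability. For large $n$, $v_n$ therefore satisfies \eqref{A}, and $v_n=U(\cdot,\theta_n)$ with $c(\theta_n)=0$ and $\theta_n\to0$. Theorem \ref{thm2}(1) gives $\mu(v_n)<0$, and Lemma \ref{family}(2) gives $c'(\theta_n)<0$.

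Conversely, given such $\theta_n$, the solution $v=U(\cdot,\theta_n)$ has $\mu(v)<0$. If $\cT$ is its period and $K=(\cT/j)\Z$, then $W_K$ is nontrivial and $0\le W_K-v\le C\cT/j$. Let $j\to\infty$.

If $c$ vanishes to finite order, then $0$ is an isolated zero, and $c'(0)=0$. If $H$ is analytic, then so is $c$, and $c$ either has finite order or vanishes identically. In these cases no such sequence exists. \qed

\section{Proof of Theorem \ref{thm3}}

In Sections 5.1 and 5.2, $w$ is a bounded solution and $u=\uw$. Functions on $\ci$ are lifted to $\R$. For $(x,a)\in D$ let $\Gamma^\pm$ be the backward orbit of \eqref{char} through $(x,p^\pm(x,a),a)$. In backward time, $\Gamma^+$ starts to the left and $\Gamma^-$ to the right.

\subsection{Proof of Theorem \ref{thm3} (1)}

The key point is that oscillations of $w$ must arrive along $\Gamma^+$ or $\Gamma^-$.

\begin{lemma}\label{lens}
Let $(x,a)\in D$. At least one of the following holds.
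\begin{itemize}
\item[(I)] $u$ satisfies \eqref{A} and $\mu(u)<0$.
\item[(II)] One of $\Gamma^\pm$ moves monotonically, stays in $\{(q,b):u(q)\le b<\ow(q)\}$, and tends to a rest point $(y,u(y))$ with $u(y)=\ow(y)$.
\end{itemize}
\end{lemma}

\begin{proof}
Assume that both fail. Write $\Gamma^+=(\gamma,p,z)$. By Lemma \ref{barrier}, $z<\ow(\gamma)$. As long as $z\ge u(\gamma)$, the orbit is bounded and $\dot\gamma>0$. Indeed, $\dot\gamma=0$ would give $\ell(\gamma,z)=0$, hence $z=u(\gamma)$ by Lemma \ref{hold}(1). The orbit would then be a rest point, by Lemma \ref{rest}. So $z=G(\gamma)$, where $G$ is Lipschitz, $G'=p^+(\cdot,G)$ and $\ell(\cdot,G)>0$. There are three cases.

\medskip\noindent{\bf Case 1: the orbit drops below $u$.} Stop it just afterwards, at a point $y<x$ with $G(y)<u(y)$, while $\dot\gamma$ is still positive. Put $I^+=[y,x]$. Then $w(y,t)>G(y)$ for all large $t$.

\medskip\noindent{\bf Case 2: it stays above or on $u$, and $\gamma\to y\in\R$.} Put $I^+=[y,x]$. Since $\ddot\gamma$ is bounded, $\dot\gamma\to0$ and $\ell(y,G(y))=0$. So $G(y)$ equals $u(y)$ or $\ow(y)$, and $(y,G(y))$ is a rest point. As (II) fails, $u(y)<\ow(y)$.

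Suppose $G(y)=\ow(y)$. Choose $t_0$ with $w(y,t_0)<G(y)$, and $x_1>y$ close to $y$. For $b$ slightly below $G(y)$, consider the forward orbit from $(y,p^+(y,b),b)$. Its slope is bounded and it cannot cross $G$. So it stays in $D$, below $G$, until it reaches $x_1$. The travel time is continuous in $b$. It tends to $\infty$ as $b\uparrow G(y)$, because the initial point tends to a rest point. Hence $w(x_1,t)<G(x_1)$ for all large $t$, which contradicts $G(x_1)<\ow(x_1)$.

Therefore $G(y)=u(y)<\ow(y)$. By Lemma \ref{hold}(1), $w(y,t)>G(y)$ for all $t$.

\medskip\noindent{\bf Case 3: it stays above or on $u$, and $\gamma\to-\infty$.} Put $I^+=(-\infty,x]$. The functions $G$ and $G(\cdot-1)$ solve the same equation in $\{\ell>0\}$, so they are equal or strictly ordered. Lemma \ref{hold}(2) excludes $G(x-1)>G(x)$. If they are equal, then $G$ is a solution of \eqref{HJs} satisfying \eqref{A}, with $u(x)<G(x)<\ow(x)$. This contradicts Lemma \ref{hold}(3b). So $G(\cdot-n)$ decreases to a $1$-periodic $C^1$ solution $G_\infty$ of $G'=p^+(\cdot,G)$, and $u\le G_\infty<\ow$.

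We claim that $w>G_\infty$ everywhere. Suppose $w(x_0,t_0)\le G_\infty(x_0)$. If $\cR(G_\infty)\ne\emptyset$, follow the field $H_p(\cdot,G_\infty',G_\infty)\ge0$ forward from $x_0$, stopping if a zero is reached. This gives an admissible path on the graph of $G_\infty$ that converges to some point $y$. Then $\ow(y)\le G_\infty(y)$, which is false. So $G_\infty$ satisfies \eqref{A}. Lemma \ref{hold}(3b) now forces $G_\infty=u$, and Lemma \ref{hold}(3a) forces $\mu(u)<0$. This is (I), so the claim holds. Consequently, for each $T$, we have $w(q,T)>G(q)$ for all $q$ near $-\infty$.

\medskip\noindent{\bf Conclusion.} Treat $\Gamma^-$ in the same way on an interval $I^-$ to the right of $x$. Gluing gives a Lipschitz function $G$ on $I=I^+\cup I^-$, which solves $H=0$ except at $x$. It is thus a subsolution, and $G(x)=a$. Let $s(q)\le0$ be the time at which $\Gamma^\pm$ passes $q$, with $s=-\infty$ at an endpoint of Case 2.

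Fix $T$ such that $w>G$ at the finite endpoints of $I$ for $t\ge T$. By the three cases, there is a compact set $I_0\subset I$ on which $s$ is bounded and outside which $w(\cdot,T)>G$. Since $a<\ow(x)$, we can choose $t'$ with $w(x,t')>a$ and $t'+s>T$ on $I_0$. Put $t_*(q)=\max\{T,t'+s(q)\}$. We claim that
\[
w(q,t_*(q))>G(q)\qquad(q\in I).
\]
If $t'+s(q)<T$, this holds because $q\notin I_0$. If $t'+s(q)\ge T$ and it failed, following $\Gamma^\pm$ from $q$ would give $w(x,t')\le a$.

So $w>G$ on the boundary of $\Omega=\{(q,t):q\in\operatorname{int}I,\ t>t_*(q)\}$. For $t>t'$, follow a minimizer for $w$ backward from $(x,t)\in\Omega$ until it first meets $\partial\Omega$. Lemma \ref{barrier} gives $w(x,t)>a$. This holds for all $t>t'$, which contradicts $u(x)<a$.
\end{proof}

If $u$ satisfies \eqref{A}, then $\cR(u)=\emptyset$ and (II) is impossible. So $\mu(u)\ge0$ implies $D=\emptyset$. For $\mu(u)<0$, apply Steps 2 and 3 of Section 4.3. \qed

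\subsection{Proof of Theorem \ref{thm3} (2)}

Suppose that $u$ does not satisfy \eqref{A} and that $u(x)<\ow(x)$ for some $x$. We construct a fan. Alternative (II) holds for every $a\in(u(x),\ow(x))$. In particular $u=\ow$ somewhere, so the component $(y,y')$ of $\{u<\ow\}$ containing $x$ has length at most $1$.

Infinitely many values of $a$ satisfy (II) with the same sign, say $+$. Three of them give solutions of $G'=p^+(\cdot,G)$ with
\[
u\le G_0<G_1<G_2<\ow\quad\text{on }(y,x],\qquad G_i(y+)=u(y),\qquad \ell(y,u(y))=0 .
\]
Define
\[
v:=\inf\{h_{q,G_1(q)}(\cdot,t):\ q\in(y,x],\ t>0\}\ \ge u .
\]
A path starting on the graph of $G_1$ can be prolonged backward along that graph for an arbitrary time. Hence $T_r^-v=v$ for all $r>0$, so $v$ solves \eqref{HJs}. Clearly $v\le G_1$ on $(y,x]$.

Suppose that an admissible path starts on the graph of $G_1$ and ends strictly below it. It starts above $u$ and ends below $\ow$. By Lemma \ref{barrier} it lies in $D$, so it stays over $(y,y')$. The function $G_1$ extends as a solution slightly beyond $x$. By Lemma \ref{barrier} again, the path must leave $(y,x]$. Its first visit to $x$ is at level at least $G_1(x)$, and its last visit is at a level below $G_1(x)$. This contradicts Lemma \ref{hold}(2).

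So $v=G_1$ on $(y,x]$ and $y\in\cR(v)$. The region between $G_1$ and $G_2$ lies in $D$, where $\ell>0$. Thus $v$ has a fan. \qed

\subsection{A fan destroys convergence}

It remains to prove the ``only if'' part of Theorem \ref{thm3}. Let $v,y,x_1,G$ be as in Definition \ref{fan}; the mirror case is identical. We send out widely spaced pulses from points closer and closer to $y$.

\medskip\noindent{\bf Step 1: a barrier.} Fix $x\in(y,x_1)$ and a level $a$ slightly above $v(x)$. The solution of $b'=p^+(\cdot,b)$ through $(x,a)$ stays between $v$ and $G$ on $(y,x]$. Since $p^-<p^+$, the solution of $b'=p^-(\cdot,b)$ through $(x,a)$ meets $v$ at some $x_2\in(x,x_1)$. Let $V$ equal the first solution on $(y,x]$, the second on $[x,x_2]$, and $v$ elsewhere. Then $V$ is a Lipschitz subsolution on $\ci$ with $V(y)=v(y)$, so
\begin{equation}\label{fromy}
h_{y,v(y)}(\cdot,t)\ge V\qquad(t>0).
\end{equation}
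A path may wait at $(y,v(y))$. Therefore $\Phi:=\inf_{t>0}h_{y,v(y)}(\cdot,t)$ is a solution of \eqref{HJs}, and $\Phi\ge V$.

\medskip\noindent{\bf Step 2: each pulse fades.} For $q\in(y,x)$ put $w_q(\cdot,t)=h_{q,v(q)}(\cdot,t)$. We show that
\begin{equation}\label{fade}
\liminf_{t\to\infty}w_q(x,t)\ge a .
\end{equation}
Follow the solution of $b'=p^-(\cdot,b)$ from $(q,v(q))$ to the left, and put $\delta=b-v$. Let $p_0(x,b)$ be the minimum point of $H(x,\cdot,b)$. Then $\delta>0$ just left of $q$, and
\[
\delta'=p^-(\cdot,v+\delta)-p^+(\cdot,v)<p_0(\cdot,v+\delta)-p_0(\cdot,v)\le C\delta .
\]
So $\delta$ stays bounded away from $0$ as we continue to the left. Since $V-v\to0$ at $y$, the curve meets $V$ at some first point $q'\in(y,q)$.

Let $V_q$ equal $V$ on $[y,q']$, this curve on $[q',q]$, and $v$ elsewhere. It is a subsolution with $v\le V_q\le V$ and $V_q(q)=v(q)$. Hence $w_q\ge V_q$. The function $\min\{\Phi,w_q\}$ is a bounded solution for $t\ge1$, and its lower limit $v_q\ge V_q$ solves \eqref{HJs}.

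Suppose $v_q(x)<a=V(x)$. Then $v_q<V$ along a calibrated curve of $v_q$ ending at $x$. This curve stays in $(q',x_2)$, and its lift to the graph of $v_q$ stays in a compact subset of $\{\ell>0\}$. This contradicts Lemma \ref{rest}(2), and \eqref{fade} follows.

\medskip\noindent{\bf Step 3: superposition.} Fix $a'\in(v(x),a)$. As $q\downarrow y$, we have $w_q(x,t)\to h_{y,v(y)}(x,t)$ locally uniformly in $t>0$. By \eqref{fromy} and \eqref{fade}, we can choose $q_j\downarrow y$ and $1\le s_j\uparrow\infty$ inductively so that
\[
w_{q_i}(x,t)>a'\quad(i\le j,\ t\ge s_j),\qquad w_{q_{j+1}}(x,t)>a'\quad(1\le t\le s_j+j).
\]
Then $w=\min\{\Phi,\inf_jw_{q_j}\}$ is a solution for $t\ge1$, with $v\le w\le\Phi$. It satisfies $w(x,t)\ge a'$ on each interval $[s_j,s_j+j]$.

On the other hand, $w(x,t_j)=v(x)<a'$, where $t_j\to\infty$ is the travel time from $q_j$ to $x$ along the graph of $v$. No periodic or constant function of $t$ is asymptotic to $w(x,\cdot)$. The initial value $w(\cdot,1)$ therefore gives the required solution. \qed

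\section{Examples}

\begin{example}
Let $H=p^2+p+\lambda(x)u$ with $\int_0^1\lambda=0$ and $\lambda\not\equiv0$, and let $u_0=0$. This is the case $\mu=0$ of \cite[Example 5.1]{XYZ}. Here
\[
\rho(x)=\exp\Big(-\int_0^x\lambda\Big),\qquad c_2=\int_0^1\lambda^2\rho\,dx>0 .
\]
So $u_0$ is unstable, although $t\,T_t^-\varphi\to\rho/c_2$ for every small $\varphi>0$. There is no nontrivial periodic solution near $u_0$. The same computation gives instability in the critical case $a\ne0$, $b=0$ of \cite[Table 1]{RWY}.
\end{example}

\begin{example}
Let $H=p^2+p+F(u)$ with $F(0)=0$ and $F'$ bounded. For $u_0=0$ we have $c=F$. If $F(u)=u^3/(1+u^2)$, then $u_0$ is asymptotically stable, with rate $t^{-1/2}$. If $F(u)=e^{-1/u^2}\sin(1/u)$, then $u_0$ is Lyapunov stable and is a limit of nontrivial periodic solutions. Both alternatives of Corollary \ref{cor} therefore occur.
\end{example}

\begin{example}
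Let $H=p^2+S(x)p-\lambda u$, where $S(x)=\sin2\pi x$ and $\lambda>0$. The dynamics changes abruptly at $\lambda=4\pi$.
\begin{itemize}
\item[(1)] \emph{For $\lambda>4\pi$ there are solutions of every period, and the entropy is infinite.} Indeed, $u=0$ has a calibrated curve $\gamma$ tending to $0$. Along it $|\dot\gamma|$ is comparable to $e^{2\pi s}$, and $m=e^{\lambda s}$. So $J(\gamma)<\infty$.
\item[(2)] \emph{For $\lambda<4\pi$ every bounded solution converges to a stationary one.}
\end{itemize}
To prove (2), let $v$ solve \eqref{HJs}. By semiconcavity $v'=0$ at a minimum point, so $\min v=0$. The zero set of $v$ is forward invariant under $\dot x=S(x)$, so it contains $0$ or $\frac12$. Since $\ell=S^2/4+\lambda a$, we get $\emptyset\ne\cR(v)\subset\{0,\frac12\}$. By Theorem \ref{thm3}(2) and the symmetry $(x,p)\mapsto(-x,-p)$, it suffices to exclude fans to the right of these two points.

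To the right of $0$, a fan gives $G>0$ with $G'\ge0$ and $G'^2+SG'=\lambda G$. From $G'^2\le\lambda G$ we get $G\le\lambda x^2/4$. From $SG'\le\lambda G$ we get $G\ge C^{-1}x^{\lambda/2\pi}$. These bounds are incompatible.

To the right of $\frac12$, put $r=x-\frac12$. For $a\ge0$ we have $\max\{|S|,\sqrt{\lambda a}\}\le p^+\le|S|+\sqrt{\lambda a}$. So $v$ and $G$ both lie between $\lambda r^2/4$ and $Cr^2$. In that range $\partial_ap^+=\lambda(S^2+4\lambda a)^{-1/2}\le1/r$. Hence $(G-v)/r$ is positive and nonincreasing, which contradicts $G-v=O(r^2)$.
\end{example}

\section{Appendix}

Let $L(x,\dot x,u)=\sup_p\{p\dot x-H(x,p,u)\}$, so that $\ell(x,a)=L(x,0,a)$. A locally Lipschitz path $(\xi,z)$ in $\ci\times\R$ is \emph{admissible} if
\[
\dot z\ge L(\xi,\dot\xi,z)\quad\text{almost everywhere}.
\]
We call $z$ its \emph{level}. Orbits of \eqref{char} project to admissible paths. Let $h_{y,b}(x,t)$ be the infimum of the final levels of admissible paths of duration $t$ from $(y,b)$ to $x$. This is the implicit action function of \cite{WWY}, in Herglotz form \cite{CCJWY}. A curve $\gamma:(-\infty,0]\to\ci$ is \emph{calibrated} for a solution $u$ of \eqref{HJs} if $(\gamma,u\circ\gamma)$ is admissible.

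We use the following known facts; see \cite{WWY,WWY1,WWY2,CCJWY,IWWY}, and \cite[Section 2]{NY} for (4).

\begin{proposition}\label{known}
\begin{itemize}
\item[(1)] The infimum defining $h$ is attained. For $t>0$, $h$ is locally Lipschitz in all variables and increasing in $b$, and
\[
T_t^-\varphi(x)=\min_yh_{y,\varphi(y)}(x,t),\qquad T_s^-h_{y,b}(\cdot,t)=h_{y,b}(\cdot,t+s).
\]
A minimizer for $T_t^-\varphi(x)$ has level $T_s^-\varphi(\xi(s))$ at time $s$.
\item[(2)] The comparison principle holds for continuous sub- and supersolutions of \eqref{HJe}, and $\|T_t^-\varphi-T_t^-\psi\|_\infty\le e^{\kappa t}\|\varphi-\psi\|_\infty$.
\item[(3)] A solution $u$ of \eqref{HJs} is semiconcave, with a constant depending only on $H$ and a bound for $\|u\|_\infty$. Each point is the endpoint of a calibrated curve, which is unique if $u$ is differentiable at that point. A calibrated curve lifts to an orbit $(\gamma,p,u\circ\gamma)$ of \eqref{char} in $\{H=0\}$. For $s<0$, $u$ is differentiable at $\gamma(s)$ and $u'(\gamma(s))=p(s)$.
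\item[(4)] If $w$ is a bounded solution of \eqref{HJe}, then $\uw$ is a solution and $\ow$ is a Lipschitz subsolution of \eqref{HJs}.
\end{itemize}
\end{proposition}

By (1), uniformly bounded solutions are equi-Lipschitz for $t\ge1$. Also by (1), an infimum of solutions with a common lower bound is again a solution after the initial time. Since $H$ is convex in $p$, a Lipschitz function is a viscosity subsolution exactly when it satisfies the inequality almost everywhere.

\begin{lemma}\label{barrier}
Let $V$ be a Lipschitz subsolution of \eqref{HJe} on an open set. Let $(\xi,z)$ be an admissible path with $(\xi(t),t)$ in this set, except possibly at the two end times. If $z\ge V$ at the initial time, then $z\ge V$ at all later times. The same holds for $z>V$.
\end{lemma}

\begin{proof}
Mollify $V$ and use the inequalities of Jensen and Fenchel. In the limit, $\frac{d}{dt}V(\xi(t),t)\le L(\xi,\dot\xi,V)$ almost everywhere. So $\delta=z-V$ satisfies $\dot\delta\ge-\kappa|\delta|$, and Gronwall's inequality applies.
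\end{proof}

\begin{lemma}\label{rest}
\begin{itemize}
\item[(1)] Let $v$ be a Lipschitz subsolution of \eqref{HJs}. Then $\ell(\cdot,v)\ge0$. If $y\in\cR(v)$, then $v$ is differentiable at $y$, and $(y,v'(y),v(y))$ is a rest point of \eqref{char}, which we denote by $(y,v(y))$.
\item[(2)] A calibrated curve $\gamma$ of a solution $u$ is either a constant in $\cR(u)$, or has $\dot\gamma\ne0$ everywhere. Condition \eqref{A} holds if and only if $\cR(u)=\emptyset$, and then $u$ is smooth and $\gamma$ is periodic. If \eqref{A} fails and $\gamma$ is not constant, then $\gamma$ is injective. In that case, as $s\to-\infty$, $\gamma(s)$ tends to a point of $\cR(u)$ and $\dot\gamma(s)\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The inequality holds almost everywhere, hence everywhere by continuity. Let $y\in\cR(v)$, and let $p_0$ be the minimum point of $H(y,\cdot,v(y))$. By strict convexity, $H(x,v',v)\le0$ forces $v'(x)\to p_0$ as $x\to y$ along points of differentiability. So $v'(y)=p_0$, and $H=H_p=0$ there. Since $\ell(\cdot,v)$ has a minimum at $y$, we also have $H_x+p_0H_u=0$.

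(2) If $\dot\gamma(s)=0$, then $\gamma(s)\in\cR(u)$, and the orbit is a rest point by (1). Otherwise the lift of $\gamma$ to $\R$ is strictly monotone.

If the lift is unbounded, then $u$ is differentiable everywhere and solves one of the smooth equations $u'=p^\pm(\cdot,u)$ in $\{\ell>0\}$. So $u$ is smooth, $\gamma$ is periodic, \eqref{A} holds and $\cR(u)=\emptyset$.

If the lift is bounded, it converges to some $y$. Since $\ddot\gamma$ is bounded, $\dot\gamma\to0$ and $y\in\cR(u)$. The curve cannot pass through $y$, so it is injective. Finally, by (1), \eqref{A} fails whenever $\cR(u)\ne\emptyset$.
\end{proof}

\end{document}
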